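\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}

\newcommand{\define}{\textbf}

\begin{document}

\title[Dimensions of divergent and Anosov groups]{Nonsingular maps and dimensions of divergent and Anosov groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
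A representation in $GL_d(\R)$ is $P_k$-divergent if the ratio of its $k$th and $(k+1)$st singular values tends to infinity.  The best known examples are the $P_k$-Anosov representations.  For all $k\leq d/2$, we show that the largest dimension of a closed aspherical manifold whose fundamental group has a $P_k$-divergent representation lies between $d-2k+1$ and $d-2k+12\log_2 d$.  The upper bound holds for every duality group with a finite classifying space.  For these groups and $k>12\log_2d$, it improves the bound $d-k$ that Canary and Tsouvalas proved in the Anosov case.  We determine the largest dimension of a transverse disc of flags to the same accuracy, and we give an application to proper actions on pseudo-Riemannian hyperbolic spaces.
\end{abstract}

\maketitle

\section{Introduction}

A basic open problem about discrete subgroups of Lie groups is to decide how large the dimension of a linear group can be when its singular values have a gap.  Here we solve it for fundamental groups of closed aspherical manifolds, and more generally for duality groups with finite classifying spaces, up to an additive error that is logarithmic in the size of the matrices.  Along the way we obtain a new restriction on the boundary of an arbitrary Anosov group.  The proof reads the gap as the emptiness of a degeneracy locus in a product of two real projective spaces.  Up to a unit, the class of this locus is a power of a binomial, and we show that in a suitable cohomology theory this power survives almost as long as a dimension count allows.

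Fix integers $1\leq k\leq d/2$, and write $\sigma_1(g)\geq\cdots\geq\sigma_d(g)$ for the singular values of $g\in GL_d(\R)$.  A representation $\rho:\Gamma\to GL_d(\R)$ is {\em $P_k$-divergent} if $\sigma_k(\rho(\gamma))/\sigma_{k+1}(\rho(\gamma))$ tends to infinity as $\gamma$ leaves every finite subset of $\Gamma$.  This is the regularity condition of Kapovich, Leeb, and Porti \cite{klp1}.  When the ratio grows exponentially in the word length, one recovers the {\em $P_k$-Anosov} representations of Labourie \cite{la} and Guichard--Wienhard \cite{gw}, which play the role of convex cocompact representations in higher rank.  Divergent representations also come from relatively Anosov groups, and from proper actions on certain homogeneous spaces.

Canary and Tsouvalas \cite[Theorem 1.3]{ct} proved that a torsion-free group with a $P_k$-Anosov representation in $SL_d(\R)$ has cohomological dimension at most $d-k$.  (For $(d,k)=(2,1)$, $(4,2)$, $(8,4)$, $(16,8)$, the bound is $d-k+1$.)  Cocompact lattices in $SO(r,1)$, $SU(r,1)$, and $Sp(r,1)$ have dimension exactly $d-k$, with $k=1$, $2$, and $4$.  The bound was carried over to relatively Anosov groups in \cite{tz}, and there is a version for other Lie groups in \cite[Lemma 5.3]{kt}.  More is known in special cases: for instance, if $d=2k$ with $k$ odd, the group is virtually free or a surface group \cite{ts}.  See \cite{li} and \cite{ta} for other recent work on the topology of Anosov representations.  To our knowledge, $d-k$ has remained the best estimate for general $d$ and $k$, even for fundamental groups of closed negatively curved manifolds.

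Let $n(d,k)$ be the largest dimension of a closed aspherical manifold whose fundamental group has a $P_k$-divergent representation in $GL_d(\R)$.  Our main result says that the correct coefficient of $k$ is two.

\medskip

\noindent {\bf Theorem \ref{thm:main}.} {\em For all $1\leq k\leq d/2$,
\[ d-2k+1 \;\leq\; n(d,k) \;\leq\; d-2k+12\log_2 d. \]
The upper bound holds for the cohomological dimension of every duality group that has a finite classifying space and a $P_k$-divergent representation in $GL_d(\R)$.}

\medskip

The logarithmic term cannot be replaced by anything of smaller order (Corollary \ref{cor:half}).  It reflects a classical question in topology.  Let $s(k,N)$ be the largest $m$ for which there is an odd map from $S^{m-1}$ to the space of injective linear maps $\R^k\to\R^N$, and let $b(k,N)$ be the largest $m$ for which this map can be taken to be linear.  These numbers are not known in general, and computing the first includes the immersion problem for real projective spaces.

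\medskip

\noindent {\bf Theorem \ref{thm:sandwich}.} {\em For all $1\leq k\leq d/2$,
\[ b(k,d-k) \;\leq\; n(d,k) \;\leq\; s(k,d-k)+1. \]}

\medskip

To prove the upper bound, we study the involution that exchanges two distant points of the group.  The idea of extracting an obstruction from such an involution is due to Bestvina, Kapovich, and Kleiner \cite{bkk}, and a link between spectral gaps and vector fields on spheres goes back to Friedland, Robbin, and Sylvester \cite{frs}.  To estimate $s(k,N)$, we use Hopf's obstruction \cite{ho} in a complex oriented cohomology theory of height two.  This is the method of Astey \cite{as} and Davis \cite{da}.  We need an estimate that is uniform in $k$ and $N$, and we give a short proof of one using Drinfeld's ring of level structures.

The limit set of a $P_k$-Anosov group consists of pairwise transverse flags, so one can also ask how large a transverse set can be.  Restrictions on transverse spheres appear in \cite[\S5]{tz}, and Evans and Riestenberg \cite{er} construct such spheres from spinors.  For discs, and therefore for spheres, we find the answer to the same accuracy as above.

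\medskip

\noindent {\bf Theorem \ref{thm:discs}.} {\em The manifold of flags of type $(k,d-k)$ in $\R^d$ contains a transverse disc of dimension $d-2k$.  Every transverse disc has dimension at most $s(k,d-k)$, and so at most $d-2k+12\log_2 d$.}

\medskip

Two questions about Anosov groups are left open.  First, without the duality hypothesis we do not improve the bound of \cite{ct} on cohomological dimension.  What we prove for every infinite $P_k$-Anosov group is that its boundary has nonzero reduced cohomology in some degree at most $d-2k+12\log_2d$, and contains no disc of larger dimension.  Second, the groups that give our general lower bound are abelian, so we do not show that the upper bound is nearly attained by Anosov groups for all $d$ and $k$.

Section \ref{sec:basic} collects definitions and the results we quote.  Section \ref{sec:pairs} passes from groups to odd maps and proves Theorem \ref{thm:sandwich}.  The estimate for $s(k,N)$ occupies Sections \ref{sec:binomial} and \ref{sec:euler}, and the consequences for groups are drawn in Section \ref{sec:groups}.  Transverse discs are treated in an appendix.

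\section{Basic setup} \label{sec:basic}

\subsection{Divergent and Anosov representations}

A representation $\rho:\Gamma\to GL_d(\R)$ is \define{$P_k$-divergent} if, for each $C$, only finitely many $\gamma\in\Gamma$ satisfy
\[ \sigma_k(\rho(\gamma))\leq C\,\sigma_{k+1}(\rho(\gamma)). \]
It is \define{$P_k$-Anosov} if $\Gamma$ is finitely generated and there are constants $\epsilon,\epsilon'>0$ such that
\[ \sigma_k(\rho(\gamma))\geq \epsilon' e^{\epsilon|\gamma|}\,\sigma_{k+1}(\rho(\gamma)) \]
for all $\gamma$, where $|\gamma|$ is the word length.  By \cite{klp2} and \cite{bps}, this forces $\Gamma$ to be hyperbolic and agrees with the original definition.  Anosov representations are clearly divergent.

\subsection{Cohomology at infinity}

We say $\Gamma$ has \define{finite type} if it acts simplicially on a contractible simplicial complex $Z$, with finite stabilizers and finitely many orbits of simplices.  Hyperbolic groups and groups with a finite classifying space have finite type.  The complex $Z$ is locally finite, and $H^i(\Gamma;\Z\Gamma)\cong H^i_c(Z;\Z)$; see \cite[\S VIII.7]{br}.  We will use the following condition:
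\begin{equation} \tag{$*_n$}
H^i(\Gamma;\Z\Gamma)=0 \text{ for } i<n, \quad\text{and}\quad H^n(\Gamma;\Z\Gamma) \text{ is torsion-free.}
\end{equation}
The last group is allowed to be zero.

A group with a finite classifying space is a \define{duality group} of dimension $n$ if it has cohomological dimension $n$ and satisfies $(*_n)$.  The fundamental group of a closed aspherical $n$-manifold is an example \cite[\S VIII.10]{br}.  When $\Gamma$ is hyperbolic, $H^i(\Gamma;\Z\Gamma)$ is the reduced \v{C}ech cohomology of the boundary $\partial\Gamma$ in degree $i-1$ \cite[Corollary 1.3]{bm}.

An inverse system of abelian groups $A_1\leftarrow A_2\leftarrow\cdots$ is \define{pro-zero} if for each $R$ there is an $R'\geq R$ such that $A_{R'}\to A_R$ is zero.  An extension of one pro-zero system by another is pro-zero.  Homology and cohomology have integer coefficients unless others are shown.

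\subsection{Nonsingular maps}

For $k\leq N$, let $\Inj(k,N)$ be the space of injective linear maps $\R^k\to\R^N$.  A \define{nonsingular map} of type $(m,k,N)$ is a continuous map $A:S^{m-1}\to\Inj(k,N)$ with $A(-v)=-A(v)$.  It is \define{bilinear} if it is the restriction of a linear map on $\R^m$.  Thus $s(k,N)$ is the largest $m$ for which a nonsingular map exists, and $b(k,N)$ is the largest $m$ for which a bilinear one exists.  We have
\begin{equation} \label{eqn:easy}
N-k+1\leq b(k,N)\leq s(k,N)\leq N.
\end{equation}
The first inequality comes from multiplying polynomials of degree at most $N-k$ by polynomials of degree at most $k-1$.  The last is the Borsuk--Ulam theorem, applied to one column of $A$.  The subject is surveyed in \cite[Chapter 12]{sh}.

We write $\lambda$ for the tautological real line bundle on a projective space.  A nonsingular map of type $(m,k,N)$ is the same thing as an embedding of $\lambda^{\oplus k}$ in the trivial bundle of rank $N$ on $\RP^{m-1}$.

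\subsection{Euler classes} \label{subsec:euler}

Let $E$ be Morava $E$-theory of height two at the prime $2$.  This is a multiplicative, $2$-periodic, complex orientable cohomology theory.  Its coefficients vanish in odd degrees, and $E^0=W(\overline{\F}_2)[[u]]$.  Its formal group law $F$ is the universal deformation of a formal group law of height two over $\overline{\F}_2$.  Complex vector bundles have Gysin sequences, and have Euler classes in degree zero.  These are multiplicative in direct sums and satisfy $e(L\otimes L')=e(L)+_Fe(L')$ for line bundles.  Put $[2](t)=t+_Ft$.  We need two further facts.

\begin{itemize}
\item[(E1)] \cite[\S5]{hkr}  We have $E^*(\RP^\infty)=E^*[[x]]/([2](x))$, where $x=e(\lambda\otimes\C)$.  This is a free $E^*$-module on $1,x,x^2,x^3$, and
\[ E^*(\RP^\infty\times Y)=E^*(\RP^\infty)\otimes_{E^*}E^*(Y) \]
for every finite complex $Y$.

\smallskip
\item[(E2)] \cite[Proposition 4.3]{dr}  The ring $\Lambda=E^0[[x,y]]/([2](x),[2](y))$ has a quotient $\OO$, the \define{ring of level structures}, which is a regular local ring of dimension two with maximal ideal $\mm=(x,y)$ and residue field $\overline{\F}_2$.  In $\OO[[t]]$, the series $[2](t)$ is a unit multiple of $t\,(t-x)(t-y)(t-(x+_Fy))$.
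\end{itemize}

Since $[2](y)=0$, we have $x+_Fy=x-_Fy$.  The power series $x-_Fy$ vanishes on the diagonal and has linear term $x-y$, so it is a unit multiple of $x-y$.  Comparing coefficients of $t$ in (E2), we obtain the following identities in $\OO$:
\begin{equation} \label{eqn:two}
x+_Fy=(\text{unit})\cdot(x-y), \qquad 2=(\text{unit})\cdot xy(x-y).
\end{equation}

\section{Distant points and disjoint planes} \label{sec:pairs}

In this section $\Gamma$ has finite type, and $Z$ is a complex as in the definition.  For simplices $\alpha$ and $\beta$ of $Z$, let $\dist(\alpha,\beta)$ be the length of a shortest edge path from a vertex of $\alpha$ to a vertex of $\beta$.

\begin{definition}
For an integer $R\geq1$, the space of \define{distant pairs} $X_R$ is the subcomplex of $Z\times Z$ formed by the cells $\alpha\times\beta$ with $\dist(\alpha,\beta)\geq R$.
\end{definition}

These complexes decrease as $R$ grows.  The group $G=\Z/2$ acts on them by exchanging the factors, and it permutes their cells freely.  We let $G$ act on spheres by the antipodal map.  The first lemma says that in low degrees, the system $X_R$ has the homology of a sphere.

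\begin{lemma} \label{lemma:acyclic}
If $\Gamma$ satisfies $(*_n)$ with $n\geq1$, then each $X_R$ is nonempty, and the system $\tilde{H}_i(X_R)$ is pro-zero for $i\leq n-2$.
\end{lemma}

\begin{proof}
Since $H^0_c(Z)=0$, the complex $Z$ is unbounded, so $X_R$ is nonempty.

Fix a simplex $\alpha$, and let $U_R(\alpha)$ be the subcomplex formed by the simplices $\beta$ with $\dist(\alpha,\beta)\geq R$.  We claim that $H_q(Z,U_R(\alpha))$ is pro-zero for $q\leq n-1$.  (This is essentially a result of Geoghegan and Mihalik \cite{gm}.)  The pair has finitely many relative cells, so there is a natural exact sequence
\[ 0\to \mathrm{Ext}(H^{q+1},\Z)\to H_q(Z,U_R(\alpha))\to \mathrm{Hom}(H^q,\Z)\to 0, \]
where $H^j$ stands for $H^j(Z,U_R(\alpha))$.  The left term depends only on the torsion subgroup of $H^{q+1}$.  The direct limit of $H^j$ over $R$ is $H^j_c(Z)$.  By $(*_n)$, both $H^q$ and the torsion subgroup of $H^{q+1}$ map to zero in the limit.  They are finitely generated, so they map to zero at some finite stage.  The outer systems are therefore pro-zero, which proves the claim.

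Now filter the cellular chains of $(Z\times Z,X_R)$ by the dimension of the first factor.  This gives a spectral sequence
\[ \bigoplus_{\dim\alpha=p}H_q(Z,U_R(\alpha))\;\Longrightarrow\;H_{p+q}(Z\times Z,X_R), \]
natural in $R$.  There are finitely many orbits of simplices, so for each $R$ a single $R'$ makes the transition map zero on all terms with $q\leq n-1$.  For $i\leq n-1$, the transition map on $H_i(Z\times Z,X_R)$ then strictly lowers the filtration.  That filtration has at most $n$ steps, so a composite of $n$ such maps is zero.  Finally, $H_i(Z\times Z,X_R)\cong\tilde{H}_{i-1}(X_R)$ because $Z$ is contractible.
\end{proof}

This gives no control of fundamental groups, so we cannot yet map a sphere into $X_R$.  For suitable targets that does not matter.  Recall that a path-connected space is \define{simple} if its fundamental group acts trivially on all of its homotopy groups.

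\begin{lemma} \label{lemma:sphere}
Suppose $\Gamma$ satisfies $(*_n)$ with $n\geq2$, and let $Y$ be a simple space with an action of $G$.  If some $X_R$ has an equivariant map to $Y$, then so does $S^{n-1}$.
\end{lemma}

\begin{proof}
Give $S^{n-1}$ its cell structure with two cells in each dimension, and let $J_R$ be the join $X_R*S^{n-1}$.  Then $G$ permutes the cells of $J_R$ freely.  The cellular chain complex of $(J_R,X_R)$ is the tensor product of those of $(\mathrm{Cone}(X_R),X_R)$ and $S^{n-1}$.  Hence $H_q(J_R,X_R)\cong\tilde{H}_{q-1}(X_R)$ for $q\leq n-1$, and these systems are pro-zero by Lemma \ref{lemma:acyclic}.  For any $\Z G$-module $\pi$, the natural spectral sequence
\[ \mathrm{Ext}^p_{\Z G}(H_q(J_R,X_R),\pi)\;\Longrightarrow\;H^{p+q}_G(J_R,X_R;\pi) \]
shows that
\begin{equation} \label{eqn:limit}
\varinjlim_R H^i_G(J_R,X_R;\pi)=0 \qquad\text{for } i\leq n-1.
\end{equation}

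We show by induction on $j$, for $1\leq j\leq n-1$, that when $R$ is large the given map extends equivariantly over the relative $j$-skeleton of $(J_R,X_R)$.  For $j=1$ this holds because $Y$ is path-connected.  Given an extension over the relative $j$-skeleton with $j\leq n-2$, there is an obstruction class in $H^{j+1}_G(J_R,X_R;\pi_j(Y))$.  If it vanishes, the map extends over the relative $(j+1)$-skeleton after a change on the relative $j$-cells \cite[\S II.3]{td}.  The class is compatible with restriction to subcomplexes, so by \eqref{eqn:limit} it does vanish once $R$ is increased.  This completes the induction, and the relative $(n-1)$-skeleton contains $S^{n-1}$.
\end{proof}

Let $T$ be the space of pairs $(P,P')$ of $k$-planes in $\R^d$ with $P\cap P'=0$.  The group $G$ acts on $T$ by exchanging the planes.

\begin{lemma} \label{lemma:planes}
If $\Gamma$ has a $P_k$-divergent representation $\rho$ in $GL_d(\R)$, then there is an equivariant map $X_R\to T$ for large $R$.
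\end{lemma}

\begin{proof}
Let $\Gamma$ act on positive definite quadratic forms by $(\gamma\cdot q)(v)=q(\rho(\gamma)^{-1}v)$.  For one vertex in each orbit, choose a form fixed by its finite stabilizer.  Extend this choice equivariantly to all vertices, and then affinely over simplices.  The result is a continuous equivariant family of positive definite forms $q_z$, for $z\in Z$.  Let $\mu_1(z,w)\geq\cdots\geq\mu_d(z,w)$ be the eigenvalues of $q_w$ relative to $q_z$.

Choose a compact set $K$ with $\Gamma K=Z$, and a constant $C$ such that $C^{-1}|v|^2\leq q_z(v)\leq C|v|^2$ for $z\in K$.  Suppose $z\in\gamma K$ and $w\in\delta K$.  By the minimax principle, $\mu_i(z,w)$ is within a factor $C^2$ of $\sigma_i(\rho(\delta^{-1}\gamma))^2$.  Since $\rho$ is divergent, $\mu_k(z,w)>\mu_{k+1}(z,w)$ unless $\delta^{-1}\gamma$ lies in a certain finite set, and in that case $z$ and $w$ are a bounded distance apart.  So the strict inequality holds throughout $X_R$ when $R$ is large.

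For $(z,w)\in X_R$, let $P(z,w)$ be the sum of the eigenspaces for $\mu_1,\ldots,\mu_k$.  This is a $k$-plane that depends continuously on $(z,w)$.  Exchanging $z$ and $w$ inverts the eigenvalues and preserves the eigenspaces, so $P(w,z)$ is the sum of the eigenspaces for $\mu_{d-k+1}(z,w),\ldots,\mu_d(z,w)$.  Since $2k\leq d$, the two planes meet only in $0$.  The required map is $(z,w)\mapsto(P(z,w),P(w,z))$.
\end{proof}

The next lemma converts pairs of planes into nonsingular maps.  It does not involve the group.

\begin{lemma} \label{lemma:frames}
Let $\xi:D^m\to\Gr_k(\R^d)$ be a continuous map on the closed unit disc such that $\xi(v)\cap\xi(-v)=0$ for all $v\in S^{m-1}$.  Then $m\leq s(k,d-k)$.
\end{lemma}

\begin{proof}
Assume $m\geq1$, and put $N=d-k$.  The disc is contractible, so there is a continuous map $U:D^m\to\Inj(k,d)$ such that $U(v)$ has image $\xi(v)$.  For $v\in S^{m-1}$, set $U_\pm(v)=U(v)\pm U(-v)$.  The $2k$ columns of $U_+(v)$ and $U_-(v)$ are linearly independent.  The even map $U_+$ defines a trivial subbundle of $\RP^{m-1}\times\R^d$, and the quotient $W$ is a stably trivial bundle of rank $N$.  The odd map $U_-$ embeds $\lambda^{\oplus k}$ in $W$.

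In particular, $W\otimes\lambda$ has a section with no zeros.  Its top Stiefel--Whitney class is $w_1(\lambda)^N$, so $N>m-1$.  A stably trivial bundle whose rank exceeds the dimension of the base is trivial.  Thus $W$ is trivial, and we have a nonsingular map of type $(m,k,N)$.
\end{proof}

\begin{proposition} \label{prop:upper}
If $\Gamma$ has finite type, satisfies $(*_n)$, and has a $P_k$-divergent representation in $GL_d(\R)$, then $n\leq s(k,d-k)+1$.
\end{proposition}

\begin{proof}
Since $s(k,d-k)\geq1$, we may assume $n\geq3$.  Let $T^+$ be the space of pairs in $T$ together with an orientation of each plane.  The system $H_1(X_R)$ is pro-zero, so the bundle of planes $P(z,w)$ from Lemma \ref{lemma:planes} is orientable on $X_R$ for large $R$.  Orienting it lifts the map $(z,w)\mapsto(P(z,w),P(w,z))$ to an equivariant map $X_R\to T^+$.  The system $\tilde{H}_0(X_R)$ is also pro-zero, so after increasing $R$ the image lies in a single component $Y$ of $T^+$.  The image is nonempty and invariant, so $G$ preserves $Y$.

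We check that $Y$ is simple.  The connected group $GL_d^+(\R)$ acts transitively on $Y$.  The stabilizer of a point is an extension of
\[ GL_k^+(\R)\times GL_k^+(\R)\times GL_{d-2k}^+(\R) \]
by a vector group, so it is connected.  Hence each loop at $y\in Y$ is homotopic to one of the form $g_t\cdot y$, where $g_t$ is a loop at the identity.  For any based map $f:S^j\to Y$, the homotopy $g_t\cdot f$ shows that this loop fixes the class of $f$.

Lemma \ref{lemma:sphere} now gives an equivariant map $S^{n-1}\to T$.  It has the form $v\mapsto(\xi(v),\xi(-v))$.  Applying Lemma \ref{lemma:frames} to the restriction of $\xi$ to a closed hemisphere, we get $n-1\leq s(k,d-k)$.
\end{proof}

\begin{theorem} \label{thm:sandwich}
For all $1\leq k\leq d/2$,
\[ b(k,d-k)\leq n(d,k)\leq s(k,d-k)+1. \]
\end{theorem}

\begin{proof}
The upper bound is a case of Proposition \ref{prop:upper}.  For the lower bound, let $A$ be a bilinear nonsingular map of type $(m,k,d-k)$.  There is an $\epsilon>0$ such that $\sigma_k(A(v))\geq\epsilon|v|$ for all $v\in\R^m$.  Define a representation of $\Z^m$ by
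\[ \rho(v)=\begin{pmatrix} I_k & 0\\ A(v) & I_{d-k}\end{pmatrix}. \]
The matrix $\rho(v)-I_d$ has rank at most $k$, and its $k$th singular value is at least $\epsilon|v|$.  Adding $I_d$ changes each singular value by at most $1$, so $\sigma_k(\rho(v))\geq\epsilon|v|-1$ and $\sigma_{k+1}(\rho(v))\leq1$.  Thus the fundamental group of the $m$-torus has a $P_k$-divergent representation.
\end{proof}

For $d=3$ and $k=1$, such groups are among the regular subgroups isomorphic to $\Z^2$ that are studied in \cite{dt}.

\section{Powers of a binomial} \label{sec:binomial}

In a polynomial ring over a field of characteristic zero, $(x-y)^c$ lies in the ideal $(x^a,y^b)$ only if $a+b\leq c+1$.  In characteristic $2$ this is far from true, since one may take $a=b=c$ to be a power of $2$.  Here we show that the ring $\OO$ of \S\ref{subsec:euler} behaves almost like the first case.  The reason is that by \eqref{eqn:two}, each factor of $2$ in a binomial coefficient raises the order of a term by only three.

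Write $\nu(r)$ for the exponent of $2$ in a nonzero integer $r$.

\begin{lemma} \label{lemma:valuations}
Let $Q$ be a power of $2$, let $r\geq1$, and put $\nu_j=\nu\binom{Qr}{j}$ for $0\leq j\leq Qr$.  Then
\begin{itemize}
\item[(a)] $\nu_{Qi}\leq\log_2 r$ for $0\leq i\leq r$; and
\item[(b)] if $Qi<j<Q(i+1)$, then $\nu_j>\nu_{Qi}$ and $\nu_j>\nu_{Q(i+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Kummer's theorem, $\nu_{Qi}$ is the number of carries in the binary addition of $i$ and $r-i$, which gives (a).  For (b), write $j=Qi+l$ with $0<l<Q$.  Then
\[ \binom{Qr}{j}=\binom{Qr}{Qi}\cdot\frac{Q(r-i)}{Qi+l}\cdot\prod_{t=1}^{l-1}\frac{Q(r-i)-t}{Qi+t}. \]
In each factor of the last product, the numerator and denominator both have valuation $\nu(t)$.  Hence $\nu_j-\nu_{Qi}=\nu(Q(r-i))-\nu(l)>0$.  The other inequality follows from the symmetry $j\mapsto Qr-j$.
\end{proof}

Since $\OO$ is regular, its associated graded ring $\bigoplus\mm^i/\mm^{i+1}$ is the polynomial ring $\overline{\F}_2[x,y]$.

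\begin{lemma} \label{lemma:initial}
Let $a,b\geq1$.  If $f\in\mm^i$ lies in the ideal $(x^a,y^b)$ of $\OO$, then its class in $\mm^i/\mm^{i+1}$ lies in the ideal $(x^a,y^b)$ of $\overline{\F}_2[x,y]$.
\end{lemma}

\begin{proof}
The elements $x,y$ form a regular sequence, so $\OO/(x^a,y^b)$ has length $ab$.  The ideal of initial forms of $(x^a,y^b)$ therefore has colength $ab$ in $\overline{\F}_2[x,y]$.  It contains $x^a$ and $y^b$, so they generate it.
\end{proof}

\begin{proposition} \label{prop:binomial}
Let $a,b\geq1$ and $c\geq2$.  If $(x-y)^c\in(x^a,y^b)$ in $\OO$, then
\[ a+b\leq c+6\log_2c-1. \]
\end{proposition}

\begin{proof}
Put $\ell=\log_2c$, and let $Q$ be the power of $2$ with $\ell<Q\leq2\ell$.  Let $r=\lceil c/Q\rceil$ and $c'=Qr$.  Then $r\leq c$ and $c\leq c'\leq c+2\ell-1$.  It is enough to derive a contradiction from the assumption
\begin{equation} \label{eqn:assume}
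a+b>c'+4\ell.
\end{equation}

Let $\nu_j=\nu\binom{c'}{j}$.  Odd integers are units in $\OO$, so the binomial theorem and \eqref{eqn:two} give
\begin{equation} \label{eqn:expand}
(x-y)^{c'}=\sum_{j=0}^{c'}\varepsilon_j\,x^{j+\nu_j}\,y^{c'-j+\nu_j}\,(x-y)^{\nu_j}
\end{equation}
for certain units $\varepsilon_j$.  The left side lies in $(x^a,y^b)$.  Consider the conditions
\[ (A_j)\quad j+\nu_j<a, \qquad\qquad (B_j)\quad c'-j+\nu_j<b, \]
and call $j$ {\em admissible} if both hold.  Every other term of \eqref{eqn:expand} lies in $(x^a,y^b)$, so the sum $f$ of the admissible terms does too.

For $0\leq i<r$, we observe that
\begin{equation} \label{eqn:either}
\text{at least one of } (B_{Qi}) \text{ and } (A_{Q(i+1)}) \text{ holds.}
\end{equation}
If both failed, then adding the two inequalities and using Lemma \ref{lemma:valuations}(a) would give $a+b\leq c'+Q+2\ell\leq c'+4\ell$, contrary to \eqref{eqn:assume}.

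\medskip
{\it Step 1: some multiple of $Q$ is admissible.}  Conditions $(A_0)$ and $(B_{c'})$ hold because $a,b\geq1$.  Let $i\leq r$ be the largest index for which $(A_{Qi})$ holds.  If $i=r$, then $Qi=c'$ is admissible.  If $i<r$, then $(B_{Qi})$ holds by \eqref{eqn:either}, and again $Qi$ is admissible.

Let $\mu$ be the least value of $\nu_j$ for admissible $j$, and let $J$ be the set of admissible $j$ with $\nu_j=\mu$.  By Step 1 and Lemma \ref{lemma:valuations}(a), we have $\mu\leq\ell<Q$.

\medskip
{\it Step 2: every element of $J$ is a multiple of $Q$.}  Suppose $j$ is admissible and $Qi<j<Q(i+1)$.  By Lemma \ref{lemma:valuations}(b), $(A_j)$ implies $(A_{Qi})$, and $(B_j)$ implies $(B_{Q(i+1)})$.  By \eqref{eqn:either}, one of $Qi$ and $Q(i+1)$ is admissible.  Its valuation is smaller than $\nu_j$, so $j\notin J$.

\medskip
{\it Step 3: the initial form.}  The element $f$ lies in $\mm^{c'+3\mu}$, and its class modulo $\mm^{c'+3\mu+1}$ is
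\[ \sum_{j\in J}\overline{\varepsilon}_j\,x^{j+\mu}\,y^{c'-j+\mu}\,(x-y)^\mu, \qquad \overline{\varepsilon}_j\neq0. \]
In the summand indexed by $j$, the exponent of $x$ lies between $j+\mu$ and $j+2\mu$.  These intervals are disjoint, by Step 2 and the inequality $\mu<Q$.  So for any $j\in J$, the monomials
\[ x^{j+2\mu}y^{c'-j+\mu} \qquad\text{and}\qquad x^{j+\mu}y^{c'-j+2\mu} \]
occur with nonzero coefficients.  By Lemma \ref{lemma:initial}, both lie in the monomial ideal $(x^a,y^b)$.  Since $j$ is admissible, this forces $j+2\mu\geq a$ and $c'-j+2\mu\geq b$.  Then $a+b\leq c'+4\mu$, which contradicts \eqref{eqn:assume}.
\end{proof}

\section{Bounding nonsingular maps} \label{sec:euler}

Any odd map $A$ from $S^{m-1}$ to the space of $N\times k$ matrices has a degeneracy locus
\[ \{([v],[u])\in\RP^{m-1}\times\RP^{k-1} \,|\, A(v)u=0\}. \]
This is the zero locus of a section of $(\lambda_1\otimes\lambda_2)^{\oplus N}$, where $\lambda_1$ and $\lambda_2$ are the tautological bundles of the two factors.  The map $A$ is nonsingular exactly when the locus is empty.

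\begin{proposition} \label{prop:nonsingular}
For $1\leq k\leq N$, we have
\[ s(k,N)\leq N-k+2+12\log_2\lceil N/2\rceil. \]
\end{proposition}

\begin{proof}
Let $m=s(k,N)$.  The claim is clear if $m=1$, and it follows from \eqref{eqn:easy} if $k\leq2$.  So assume $m\geq2$ and $N\geq k\geq3$, and put
\[ a=\lfloor m/2\rfloor\geq1,\qquad b=\lfloor k/2\rfloor\geq1,\qquad c=\lceil N/2\rceil\geq2. \]
Let $L_i=\lambda_i\otimes\C$, with Euler classes $x=e(L_1)$ and $y=e(L_2)$.  The real bundle underlying $(L_1\otimes L_2)^{\oplus c}$ is $(\lambda_1\otimes\lambda_2)^{\oplus 2c}$, which has a section with no zeros on $\RP^{2a-1}\times\RP^{2b-1}$.  Hence its Euler class $(x+_Fy)^c$ vanishes there.

As a space over $\RP^\infty$, the space $\RP^{2b-1}$ is homotopy equivalent to the sphere bundle of $L_2^{\oplus b}$.  Since $E^*(\RP^\infty)$ vanishes in odd degrees, the Gysin sequence gives $E^0(\RP^{2b-1})=E^0[[y]]/([2](y),y^b)$.  By (E1), it follows that
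\[ E^0(\RP^\infty\times\RP^{2b-1})=\Lambda/(y^b). \]
The Gysin sequence of $L_1^{\oplus a}$ shows that the kernel of the restriction from this ring to $E^0(\RP^{2a-1}\times\RP^{2b-1})$ is generated by $x^a$.  Therefore $(x+_Fy)^c\in(x^a,y^b)$ in $\Lambda$.

Passing to $\OO$ and using \eqref{eqn:two}, we find $(x-y)^c\in(x^a,y^b)$.  Proposition \ref{prop:binomial} now gives
\[ m+k\leq 2(a+b)+2\leq 2c+12\log_2c\leq N+1+12\log_2c. \qedhere \]
\end{proof}

When $N=d-k$ we have $\lceil N/2\rceil\leq d/2$, so the proposition implies
\begin{equation} \label{eqn:sbound}
s(k,d-k)\leq d-2k+12\log_2d-10.
\end{equation}

\section{Dimensions of divergent groups} \label{sec:groups}

\begin{theorem} \label{thm:main}
For all $1\leq k\leq d/2$,
\[ d-2k+1\leq n(d,k)\leq d-2k+12\log_2d. \]
The upper bound holds for the cohomological dimension of every duality group that has a finite classifying space and a $P_k$-divergent representation in $GL_d(\R)$.
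\end{theorem}

\begin{proof}
The lower bound follows from Theorem \ref{thm:sandwich} and \eqref{eqn:easy}.  A duality group of dimension $n$ satisfies $(*_n)$, so the upper bound follows from Proposition \ref{prop:upper} and \eqref{eqn:sbound}.
\end{proof}

Proposition \ref{prop:upper} also says something about groups with no duality.

\begin{corollary} \label{cor:boundary}
If an infinite hyperbolic group $\Gamma$ has a $P_k$-divergent representation in $GL_d(\R)$, then the reduced \v{C}ech cohomology of $\partial\Gamma$ is nonzero in some degree at most $d-2k+12\log_2d$.  In particular, this holds for every infinite $P_k$-Anosov group.
\end{corollary}

\begin{proof}
Let $n=s(k,d-k)+2$.  By Proposition \ref{prop:upper}, condition $(*_n)$ fails, so $H^i(\Gamma;\Z\Gamma)\neq0$ for some $i\leq n$.  This is the reduced cohomology of $\partial\Gamma$ in degree $i-1$, and \eqref{eqn:sbound} applies.
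\end{proof}

In the middle case $d=2k$, we can give the exact answer.  Write $k=2^{4i+j}l$ with $l$ odd and $0\leq j\leq3$, and let $h(k)=8i+2^j$ be the \define{Hurwitz--Radon number}.  When $k$ is a power of $2$, we have $h(k)\geq2\log_2k$.

\begin{corollary} \label{cor:half}
We have $n(2k,k)=h(k)+1$.  This dimension is attained by a $P_k$-Anosov representation of the fundamental group of a closed hyperbolic manifold.
\end{corollary}

\begin{proof}
A nonsingular map of type $(m,k,k)$ trivializes $\lambda^{\oplus k}$ on $\RP^{m-1}$.  By Adams's computation of the order of $\lambda-1$ in real $K$-theory \cite[Theorem 7.4]{ad}, this forces $m\leq h(k)$.  So $n(2k,k)\leq h(k)+1$ by Theorem \ref{thm:sandwich}.

The examples are the familiar spin representations.  Let $m=h(k)$.  By the Hurwitz--Radon theorem, there is a linear family $A(v)$ of $k\times k$ matrices, for $v\in\R^m$, with $A(v)^{\mathsf T}A(v)=|v|^2I_k$.  The symmetric matrices
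\[ \begin{pmatrix} tI_k & A(v)^{\mathsf T}\\ A(v) & -tI_k\end{pmatrix} \]
square to $(t^2+|v|^2)I_{2k}$, so together with their commutators they span a Lie algebra isomorphic to $\mathfrak{so}(m+1,1)$.  Let $H\subset SL_{2k}(\R)$ be the corresponding connected group.  By the Cartan decomposition, each element of $H$ has singular values $e^t$ and $e^{-t}$, each repeated $k$ times, where $t$ is proportional to the distance by which it moves the base point of hyperbolic $(m+1)$-space.  A torsion-free cocompact lattice in $H$ is therefore $P_k$-Anosov.
\end{proof}

\begin{remark}
For small $k$ it is better to use Theorem \ref{thm:sandwich} directly.  For example, suppose $\binom{d-k}{k-1}$ is odd.  The top Stiefel--Whitney class of the bundle in Section \ref{sec:euler} then shows that $s(k,d-k)=d-2k+1$, as in \cite{ho}.  So $n(d,k)$ is $d-2k+1$ or $d-2k+2$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} has analogues over the complex numbers and the quaternions.  Let $\kappa=2$ or $4$ be the real dimension of the scalars.  A $P_k$-divergent representation of degree $d$ is $P_{\kappa k}$-divergent as a real representation of degree $\kappa d$, which gives the upper bound $\kappa(d-2k)+12\log_2(\kappa d)$.  Multiplying polynomials with complex or quaternionic coefficients gives the lower bound $\kappa(d-2k+1)$, as in the proof of Theorem \ref{thm:sandwich}.
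\end{remark}

Our last application concerns the \define{pseudo-Riemannian hyperbolic space} $\mathbf{H}^{p,q}$, the set of vectors of square $-1$ for a quadratic form of signature $(p,q+1)$.  A torsion-free subgroup of $O(p,q+1)$ that acts properly discontinuously on $\mathbf{H}^{p,q}$ has cohomological dimension at most $p$, with equality exactly when the quotient is compact \cite{ko}.  Kassel, Morita, and Tholozan \cite{kmt} use the homotopy theory of sphere bundles to obstruct the case of equality.  For duality groups, we can exclude a whole range of dimensions below $p$.

\begin{corollary} \label{cor:proper}
Let $p>q\geq0$, and let $\Gamma\subset O(p,q+1)$ be a duality group of dimension $n$ with a finite classifying space.  If $\Gamma$ acts properly discontinuously on $\mathbf{H}^{p,q}$, then
\[ n\leq p-q-1+12\log_2(p+q+1). \]
\end{corollary}

\begin{proof}
Put $k=q+1$ and $d=p+q+1$.  Write $\gamma\in\Gamma$ as $g\,a\,g'$, where $g,g'\in O(p)\times O(k)$, and $a$ is a product of hyperbolic rotations in $k$ orthogonal coordinate planes, with parameters $t_1\geq\cdots\geq t_k\geq0$.  Then $\sigma_k(\gamma)=e^{t_k}$ and $\sigma_{k+1}(\gamma)\leq1$.  The compact set $\{0\}\times S^q\subset\mathbf{H}^{p,q}$ contains a vector that $g'$ sends into the $k$th plane, and $\gamma$ sends this vector to one of Euclidean length at most $e^{t_k}$.  By properness, only finitely many $\gamma$ have $t_k$ below any given bound.  So $\Gamma$ is $P_k$-divergent, and Theorem \ref{thm:main} applies.
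\end{proof}

\appendix

\section{Transverse discs} \label{sec:discs}

A flag of type $(k,d-k)$ is a pair of subspaces $\xi\subseteq\eta$ of $\R^d$, of dimensions $k$ and $d-k$.  A set of such flags is \define{transverse} if $\xi\cap\eta'=0$ for any two distinct members $(\xi,\eta)$ and $(\xi',\eta')$.  The boundary of a $P_k$-Anosov group embeds as a transverse set \cite{gw}, so the upper bound below applies to every disc in the boundary.  By a disc we mean a subset homeomorphic to a closed ball, with no smoothness assumed.

\begin{theorem} \label{thm:discs}
The manifold of flags of type $(k,d-k)$ in $\R^d$ contains a transverse disc of dimension $d-2k$.  Every transverse disc has dimension at most $s(k,d-k)$, and so at most $d-2k+12\log_2d$.
\end{theorem}

\begin{proof}
Distinct members of a transverse set satisfy $\xi\cap\xi'=0$, so the upper bound follows from Lemma \ref{lemma:frames} and \eqref{eqn:sbound}.

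For the construction, put $m=d-2k$ and $N=k+m$, and assume $m\geq1$.  Let $V$ be the manifold of linear isometric embeddings $\R^k\to\R^N$.  Its tangent space $\mathfrak{v}$ at the standard inclusion consists of the $N\times k$ matrices whose top $k\times k$ block is skew-symmetric.

We first find a linear map $B:\R^m\to\mathfrak{v}$ such that $B(v)$ is injective for all $v\neq0$.  For fixed nonzero $v$ and $u$, the linear map $B\mapsto B(v)u$ has image $u^\perp\oplus\R^m$, so its kernel has codimension $N-1$.  These kernels form a vector bundle over $\RP^{m-1}\times\RP^{k-1}$, which has dimension $N-2$.  Their union therefore has measure zero, and any $B$ outside it will do.

Choose a smooth map $U:\R^m\to V$ that sends $0$ to the standard inclusion and has derivative $B$ there.  As $v$ and $w$ tend to $0$, we have $U(v)-U(w)=B(v-w)+o(|v-w|)$.  So $U(v)-U(w)$ is injective for distinct $v$ and $w$ in a small disc around $0$.

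Give $\R^d=\R^k\oplus\R^N$ the quadratic form $(u,z)\mapsto|z|^2-|u|^2$.  The graph $\xi(v)$ of $U(v)$ is isotropic, so it lies in its orthogonal complement $\eta(v)$.  Suppose $(u,U(v)u)$ lies in $\eta(w)$.  Pairing it with $(u,U(w)u)$ gives $U(v)u\cdot U(w)u=|u|^2$, and hence $|U(v)u-U(w)u|^2=0$.  For distinct $v$ and $w$ in the small disc, this implies $u=0$.  Thus the flags $(\xi(v),\eta(v))$ form a transverse disc of dimension $m$.
\end{proof}

\end{document}
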